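\documentclass[a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ep{\epsilon}
\newcommand\NU{N_{U,H}}
\newcommand\Hmax{H_{\mathrm{max}}}
\newcommand\Heuc{H_{\mathrm{euc}}}
\newcommand\Esix{{\mathbf E}_6}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

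\begin{document}

\title{The size of the error term in Manin's conjecture\\
for the $\Esix$ cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming the Riemann hypothesis, we determine the size of the error term in
Manin's conjecture for the cubic surface $x_1x_2^2+x_2x_0^2+x_3^3=0$. For the
usual height, its quadratic mean is asymptotic to a positive multiple of
$B^{33/38}$, and it has a limiting distribution on this scale. For the
Euclidean height, it is $O(B^{17/20+\ep})$ for all $B$, and the exponent is
optimal. That neither exponent can be lowered is proved unconditionally, and
upper bounds are given in terms of any zero-free half-plane for $\zeta(s)$.
The main step, also unconditional, compares the counting function with an
adelic volume up to $O(B^{5/6+\ep})$.
\end{abstract}

\section{Introduction}

Consider a possibly singular Del Pezzo surface $S$ over $\QQ$ with an
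anticanonical height $H$, and let $U$ be the complement of its lines. The
conjectures of Manin \cite{FMT} and Peyre \cite{Pey} predict the leading term of
\[\NU(B):=\#\{\mathbf x\in U(\QQ)\mid H(\mathbf x)\le B\}.\]
For a number of surfaces one knows an expansion
\begin{equation}\label{eq:expansion}
\NU(B)=c_{S,H}\,B\,Q(\log B)+E(B),
\end{equation}
where $c_{S,H}$ is Peyre's constant, $Q$ is a monic polynomial, and $E(B)$ is
smaller than $B$ by a power. One may then ask how large $E(B)$ really is. For
the toric cubic $x_0x_1x_2=x_3^3$, de la Bret\`eche \cite{Bre} proved
$E(B)\ll B^{7/8}$. With Swinnerton-Dyer \cite{BSD}, he studied the terms of
lower order under the Riemann hypothesis and the simplicity of the zeros.

This paper is about the surface
\begin{equation}\label{eq:surface}
S=\{x_1x_2^2+x_2x_0^2+x_3^3=0\}\subset\PP^3,
\end{equation}
which has a singularity of type $\Esix$ and the single line $x_2=x_3=0$.
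Derenthal \cite{Der} proved \eqref{eq:expansion} for the usual height, with
$\deg Q=6$ and $E(B)\ll B(\log B)^2$. De la Bret\`eche, Browning and Derenthal
\cite{BBD} improved this to $E(B)\ll B^{10/11+\ep}$, the best published bound
that we know of. The leading term over imaginary quadratic fields was
established by Derenthal and Frei \cite{DF}.

\bigskip

For coprime integers $x_0,\dots,x_3$, the usual height and the Euclidean height
are
\[\Hmax(\mathbf x):=\max_i|x_i|,\qquad
\Heuc(\mathbf x):=(x_0^2+x_1^2+x_2^2+x_3^2)^{1/2}.\]
Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of
$\zeta(s)$. The Riemann hypothesis says that $\Theta=1/2$.

\begin{theorem}\label{thm:max}
Let $H=\Hmax$. Then \eqref{eq:expansion} holds with a monic polynomial $Q$ of
degree $6$ and an error term with the following properties.
\begin{enumerate}
\item[(i)] Put $\theta:=\max\{91/102,(8+\Theta)/10\}$. As $X\to\infty$, the
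quadratic mean
\[\|E\|_X:=\Big(\frac1X\int_1^XE(B)^2\dd B\Big)^{1/2}\]
is $O(X^{\theta+\ep})$, and it is not $o(X^{33/38})$.
\item[(ii)] Under the Riemann hypothesis, there is a constant $c_1>0$ such that
\[\|E\|_X\sim c_1X^{33/38}.\]
Moreover, $B^{-33/38}E(B)$ has a limiting distribution, with mean zero and
finite positive variance.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:euc}
Let $H=\Heuc$. Then \eqref{eq:expansion} holds with a monic polynomial $Q$ of
degree $6$ and
\[E(B)=O(B^{(8+\Theta)/10+\ep}),\qquad E(B)=\Omega_\pm(B^{17/20}).\]
In particular, under the Riemann hypothesis, $E(B)=O(B^{17/20+\ep})$ and the
exponent is optimal.
\end{theorem}

The preprint \cite{OAI} gives $\Theta\le7/8$. With this value, the exponents of
the upper bounds in Theorem~\ref{thm:max}(i) and Theorem~\ref{thm:euc} are
$91/102=0.892\dots$ and $71/80=0.8875$. A proof of the Riemann hypothesis has
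also been announced; see \cite{Liu} for a written account. If it is correct,
everything above is unconditional. We have not checked these two works, and our
proofs do not use them.

The exponent $17/20$ comes from poles of the height zeta function. The larger
exponent $33/38=0.868\dots$ has a different source. A positive proportion of
the points have $\Hmax=|x_2|$, and counting them is a divisor problem with a
sharp cut-off. Theorem~\ref{thm:max} suggests that $E(B)\ll B^{33/38+\ep}$ for
\emph{every} $B$, in analogy with the conjectured exponent $3/8$ in the divisor
problem for $d_4(n)$. We do not prove this: our upper bounds for $\Hmax$ hold
in quadratic mean, hence for almost all $B$.

\bigskip

Both theorems rest on the following unconditional result. The set $U$ is an
affine plane. Let $M(B)$ be the Haar measure of the set of its adelic points of
height at most $B$, as in \eqref{eq:M} below.

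\begin{proposition}\label{prop:main}
For $H\in\{\Hmax,\Heuc\}$, there is a constant $c_0\in\RR$ such that
\[\NU(B)=M(B)+c_0B+O(B^{5/6+\ep}).\]
\end{proposition}

A decomposition of this shape underlies \cite[Theorem 2]{BBD}, with the
exponent $43/48=0.895\dots$ in place of $5/6$. That is too large for the
present purpose. The cubic exponential sums that are estimated in \cite{BBD}
are evaluated here. After reciprocity, a Jacobi symbol remains, and a second
Poisson summation detects its cancellation. Explicit evaluation and reciprocity
were applied to similar congruences by Baier and Browning \cite{BB}.

Section~\ref{sec:densities} treats the local densities and Peyre's constant.
Section~\ref{sec:torsor} reduces the count to congruences of the kind given by
the universal torsor, and Section~\ref{sec:congruences} studies these
congruences. Proposition~\ref{prop:main} is proved in
Section~\ref{sec:summations}, and the theorems are deduced in
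Section~\ref{sec:proofs}. The last step follows the pattern of the mean square
theory of divisor problems; see \cite[Chapter XII]{Tit}, \cite{Iv87},
\cite{CTZ} and, for limiting distributions, \cite{HB92}.

We write $s=\sigma+it$ and $e(x)=\exp(2\pi ix)$. The number $\ep>0$ is
arbitrarily small and may change from line to line. Implied constants may
depend on it.

\section{The Local Densities}\label{sec:densities}

We identify $(x,y)$ with the point $(x:-x^2-y^3:1:y)$ of $U$. Its height is
$h(x,y)\prod_pH_p(x,y)$, where
\[h(x,y):=\|(x,x^2+y^3,1,y)\|,\qquad
H_p(x,y):=\max\{1,|x|_p,|y|_p,|x^2+y^3|_p\},\]
and $\|\cdot\|$ is the maximum norm or the Euclidean norm. Let
$\cR(R):=\{(x,y)\in\RR^2\mid h(x,y)\le R\}$, which is empty for $R<1$. Let
$V(R)$ be its area, and $g_R(y)$ the length of its section at $y$. Put
\[F(s)=\sum_{n\ge1}\frac{a_n}{n^s}:=\prod_pF_p(s),\qquad
F_p(s):=\int_{\QQ_p^2}H_p^{-s},\qquad I(s):=\int_{\RR^2}h^{-s}.\]
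Then, for $\sigma>1$,
\begin{equation}\label{eq:M}
M(B)=\sum_{n\le B}a_nV(B/n),\qquad
\int_1^\infty\frac{M(B)}{B^{s+1}}\dd B=\cF(s):=\frac{F(s)I(s)}s.
\end{equation}

In $\QQ_p^2$ we define \emph{boxes} and \emph{tubes} by
\begin{align*}
\cB_j&:=\{|x|_p\le p^{\lfloor j/2\rfloor},\ |y|_p\le p^{\lfloor j/3\rfloor}\}
&&(j\ge0),\\
\cT_{k,m}&:=\{|x|_p=p^{3k},\ |y|_p=p^{2k},\ |x^2+y^3|_p\le p^{6k-m}\}
&&(1\le m\le3k).
\end{align*}

\begin{lemma}\label{lem:local}
We have
\[H_p^{-s}=(1-p^{-s})\Big(\sum_{j\ge0}p^{-js}\one_{\cB_j}
+\sum_{k\ge1}\sum_{m=1}^{3k}p^{-(6k-m)s}\one_{\cT_{k,m}}\Big).\]
\end{lemma}

\begin{proof}
Let $H_p^*:=\max\{1,|x|_p^2,|y|_p^3\}$. Then $\cB_j=\{H_p^*\le p^j\}$, so the
boxes contribute $(H_p^*)^{-s}$. We have $H_p=H_p^*$ unless
$|x|_p^2=|y|_p^3=p^{6k}$ with $k\ge1$. In that case $H_p=p^{6k-m_0}$ with
$0\le m_0\le3k$, and the point lies in $\cT_{k,m}$ exactly for $m\le m_0$. The
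contribution of the tubes telescopes to $H_p^{-s}-(H_p^*)^{-s}$.
\end{proof}

Let $\lambda:=(2,3,4,3,4,5,6)$. The zeta factors in the next lemma already
appear in \cite{BBD}.

\begin{lemma}\label{lem:euler}
We have $F=Z_1Z_2G$, where
\begin{align*}
Z_1(s)&:=\prod_i\zeta(\lambda_i(s-1)+1),\\
Z_2(s)&:=\frac{\zeta(14s-11)^2}
{\zeta(7s-5)^4\zeta(8s-6)^4\zeta(9s-7)^2\zeta(10s-8)},
\end{align*}
and $G$ is a Dirichlet series with real coefficients and constant term $1$
that converges absolutely for $\sigma>11/13$. Moreover, $F_p(1)=1+7/p+1/p^2$.
\end{lemma}

\begin{proof}
The solutions of $v^2+w^3\equiv0\pmod{p^m}$ in units are the pairs $(t^3,-t^2)$,
so $\cT_{k,m}$ has measure $(1-1/p)p^{5k-m}$. With $u:=p^{1-s}$ and $z:=1/p$,
Lemma~\ref{lem:local} gives
\begin{align*}
\frac{F_p(s)}{1-uz}&=\frac{1+(u+u^2+u^3+u^4)z+u^5z^2}{1-u^6z}
+\frac{(1-z)(u^3+u^4+u^5)z}{(1-u^3z)(1-u^6z)}\\
&=\frac{\mathcal P(u,z)}{(1-u^3z)(1-u^6z)},
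\end{align*}
where
\[\mathcal P:=1+(u+u^2+u^3+2u^4+u^5)z-(u^3+2u^4+u^5+u^6+u^7)z^2-u^8z^3.\]
Taking $u=1$ gives $F_p(1)$. Write formally
$\mathcal P=\prod_{j\le5k}(1-u^jz^k)^{-e_{jk}}$ and $e_k:=\sum_je_{jk}u^j$.
Comparing coefficients, we find
\begin{align*}
e_1&=u+u^2+u^3+2u^4+u^5,\\
e_2&=-u^{10}-2u^9-4u^8-4u^7+(\text{terms of degree}\le6),\\
e_3&=2u^{14}+(\text{terms of degree}\le13).
\end{align*}
Also $e_{5k,k}=0$ for $k\ge3$, because $1+u^5z=(1-u^{10}z^2)/(1-u^5z)$.

Hence the Euler factor of $G$ is a fixed rational function of $u,z$, and all
non-constant monomials $u^jz^k$ of its expansion satisfy $k\ge2$ and
$j\le\frac{13}2(k-1)$. Its denominator is a product of factors $1-u^jz^k$ with
$j\le5k$. For $\sigma\ge11/13+\ep$, the absolute values of the non-constant
terms therefore add up to $O(p^{-1-\ep})$.
\end{proof}

The double pole of $\zeta(14s-11)^2$ at $s=6/7$ is cancelled by
$\zeta(7s-5)^{-4}$. So $s=1$ is the only real pole of $F$ in $\sigma>11/13$.

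\begin{lemma}\label{lem:real}
For $R\ge1$, the set $\cR(R)$ lies in $\{|x|\le R,\ |y|\le2R^{2/3}\}$, the
function $g_R$ has total variation $O(R^{1/2})$, and $V(R)\ll R^{5/6}$. The
function $I(s)$ is holomorphic for $\sigma>5/6$. As $|t|\to\infty$, locally
uniformly in $\sigma$,
\[I(s)=V(1)+o(1)\quad\text{for }\Hmax,\qquad
I(s)=\frac{2\pi}{it}+O(t^{-2})\quad\text{for }\Heuc,\]
and $V(1)>0$ in the first case.
\end{lemma}

\begin{proof}
On $\cR(R)$ we have $|x|\le R$ and $|x^2+y^3|\le R$. This gives the inclusion
and $g_R(y)\ll\min\{R^{1/2},R|y|^{-3/2}\}$, hence the bound for $V$ and the
holomorphy of $I$. The function $g_R(y)$ is semialgebraic in $(R,y)$, so $\RR$
splits into $O(1)$ intervals on which $g_R$ is monotonic.

For $\Hmax$, we have $h=1$ near the origin. On $\{h>1\}$, the function $h$ is
piecewise polynomial with non-zero gradient almost everywhere. Thus $V$ is
locally absolutely continuous on $[1,\infty)$, and the Riemann--Lebesgue lemma
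applies to $I(s)-V(1)=\int_1^\infty R^{-s}V'(R)\dd R$.

For $\Heuc$, we have $\log h=(x^2+y^2)/2+O(x^4+y^4)$ near the origin. By
stationary phase, a small smoothly cut off neighbourhood of the origin
contributes $2\pi/(it)+O(t^{-2})$. Elsewhere we use the vector field
$\partial:=3x\partial_x+2y\partial_y$, which has constant divergence. We have
\[\partial\log h=\frac{3x^2+2y^2+6(x^2+y^3)^2}{h^2}\ge2(1-h^{-2})\gg1\]
there, and $\partial^j\log h\ll_j1$ for $j\ge1$. Two integrations by parts
along $\partial$ bound the remaining integral by $O(|s|^{-2}I(\sigma))$.
\end{proof}

By these lemmas, $\Res_{s=1}\cF(s)B^s=BP_0(\log B)$ for a polynomial $P_0$ of
degree $6$ with leading coefficient
\[\frac{I(1)}{6!\prod_i\lambda_i}
\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big).\]
This is Peyre's constant $c_{S,H}$, as computed in \cite[Section 2]{Der}.
Indeed, the real density is the integral of $x_2^{-2}\dd x_0\dd x_2\dd x_3$ over
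$\{\|\mathbf x\|\le1,\ x_2>0\}$, and substituting $x_0=xx_2$, $x_3=yx_2$ turns
it into $I(1)$. With $c_0$ from Proposition~\ref{prop:main}, we define $Q$ by
$c_{S,H}Q=P_0+c_0$.

\section{The Torsor Congruence}\label{sec:torsor}

Multiply out the factor $1-p^{-s}$ in Lemma~\ref{lem:local} and use
$\cB_0=\cB_1$. This writes $H_p^{-s}$ as a sum of terms $\pm n^{-s}\one_C$,
which we call \emph{local cells}. The table lists them, with three further
invariants. Where two values of $n$ are given, the first has sign $+$ and the
second has sign $-$.
\[\begin{array}{c|c|ccc}
\text{set}&n&d_1&d_2&q\\ \hline
\cB_0&1,\ p^2&1&1&1\\
\cB_j\ (j\ge2)&p^j,\ p^{j+1}&p^{\lfloor j/3\rfloor}&p^{\lfloor j/2\rfloor}&1\\
\cT_{k,m}&p^{6k-m},\ p^{6k-m+1}&p^{2k}&p^{3k}&p^m
\end{array}\]
The local cell with $n=1$ is called trivial. A \emph{cell} $C$ is a choice of a
local cell at each prime, trivial at all but finitely many. Its sign $\sgn C$
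and its invariants $n,d_1,d_2,q$ are the products of the local ones. Then
$d_1\mid d_2$ and $q\mid d_2\mid n$. We put
\[d_0:=\frac{d_2}q,\qquad q^*:=\prod_{p\mid q}p,\qquad
\frac{\kappa_1}{\kappa_2}:=\frac{d_2^2}{d_1^3}\ \text{ in lowest terms},\]
so that $\gcd(\kappa_1\kappa_2,q)=1$. The rational points lying in all the local
sets of $C$ are the points $(x,y)=(\tau_2/d_2,\tau_1/d_1)$ with
$\tau_1,\tau_2\in\ZZ$ and
\begin{equation}\label{eq:torsor}
\kappa_2\tau_2^2+\kappa_1\tau_1^3\equiv0\pmod q,\qquad\gcd(\tau_1\tau_2,q)=1.
\end{equation}
This has the shape of the universal torsor equation
$\tau_\ell\xi_\ell^3\xi_4^2\xi_5+\tau_2^2\xi_2+\tau_1^3\xi_1^2\xi_3=0$ used in
\cite{Der}. The cell takes the place of the variables $\xi_i$ and of the
M\"obius inversions.

\begin{lemma}\label{lem:cells}
Let $N_C(R)$ be the number of solutions of \eqref{eq:torsor} with
$(\tau_2/d_2,\tau_1/d_1)\in\cR(R)$. Then
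\[\NU(B)=\sum_{C,\ n\le B}\sgn(C)N_C(B/n),\qquad
M(B)=\sum_{C,\ n\le B}\sgn(C)d_0d_1\frac{\varphi(q)}qV(B/n).\]
\end{lemma}

\begin{proof}
For $(x,y)\in\QQ^2$ we have the identity of formal Dirichlet series
$\prod_pH_p(x,y)^{-s}=\sum_C\sgn(C)n^{-s}\one_C(x,y)$. Add up the coefficients
with $n\le B/h(x,y)$ and sum over $(x,y)$. This gives the first formula. For the
second, note that $d_0d_1\varphi(q)/q$ is the product of the measures of the
local sets of $C$.
\end{proof}

Let $w\ge0$ be a function on cells which is a product of local values, equal to
$1$ at trivial local cells. We call $w$ \emph{admissible} if, on every
non-trivial local cell, $w\le n^{-1/12}$, and also $w\le1/p$ when $p\ge5$.

\begin{lemma}\label{lem:admissible}
If $w$ is admissible, then $\sum_Cw(C)n^{-\ep}$ converges.
\end{lemma}

\begin{proof}
There are $O(\nu)$ local cells with $n=p^\nu$. So the Euler factors of the sum
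are $1+O(p^{-1-\ep})$.
\end{proof}

\section{Congruences}\label{sec:congruences}

Fix a cell. Let $\varrho(\tau_1)$ be the number of $\tau_2$ modulo $q$ that
satisfy \eqref{eq:torsor}.

\begin{lemma}\label{lem:squares}
We have $\varrho(\tau_1)\ll q^\ep$ and, for every bounded interval $J$,
\[\sum_{\tau_1\in J}\varrho(\tau_1)=\frac{\varphi(q)}q|J|+O(q^\ep\sqrt{q^*}).\]
\end{lemma}

\begin{proof}
We have $\varrho(\tau_1)=\sum_\chi\chi(-\kappa_1\kappa_2\tau_1)$, where $\chi$
runs over the $O(q^\ep)$ real characters modulo $q$. Each of them is a character
modulo $\gcd(q,8q^*)$. The principal one gives the main term, and the
P\'olya--Vinogradov inequality bounds the others.
\end{proof}

The solutions of \eqref{eq:torsor} modulo $q$ correspond bijectively to the
units $t$ modulo $q$, by $\tau_2=\kappa_1^2\kappa_2t^3$ and
$\tau_1=-\kappa_1\kappa_2t^2$. So the sum of $e((a\tau_2+b\tau_1)/q)$ over these
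solutions is
\[\cS(a,b):=\sideset{}{^*}\sum_{t\bmod q}e\Big(\frac{f(t)}q\Big),\qquad
f(t):=\kappa_1\kappa_2(a\kappa_1t^3-bt^2).\]
Let $r$ be the product of the primes $p\ge5$ with $p^3\mid q$, and let $L$ be
the product of those among them with $p^4\nmid q$.

\begin{lemma}\label{lem:cubic}
Let $a\ne0$ and $P:=27\kappa_1a^2q/r^2$. The function
\[\gamma(b):=\cS(a,b)\,e\Big(\frac{4\kappa_2b^3}{27\kappa_1a^2q}\Big)\]
on $\ZZ$ has period $P$. For $K\ge0$, its Fourier coefficients
$\hat\gamma(k):=P^{-1}\sum_{b\bmod P}\gamma(b)e(-kb/P)$ satisfy
\[\sum_{|k|\le K}|\hat\gamma(k)|^2\ll
q^{1+\ep}\Big(\frac KP+\frac{\gcd(a,L)}L\Big).\]
\end{lemma}

\begin{proof}
Let $r_1:=\gcd(a,r)$ and $r_0:=r/r_1$. Write $q=q_0q_1$, where $q_0$ is the
largest divisor of $q$ composed of primes dividing $r_0$. By the Chinese
remainder theorem, $\cS(a,b)=\cS_0(b)\cS_1(b)$, where
\[\cS_i(b):=\sideset{}{^*}\sum_{t\bmod q_i}e(\overline{q_{1-i}}f(t)/q_i)\]
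and a bar denotes the inverse modulo the denominator.

Let $p\mid r$ and $p^m\,\|\,q$. Shifting $t$ by multiples of
$p^{\lceil m/2\rceil}$ shows that the only units that contribute to the factor
at $p$ are those with
\[f'(t)=\kappa_1\kappa_2t(3a\kappa_1t-2b)\equiv0\pmod{p^{\lfloor m/2\rfloor}}.\]
If $p\mid a$, this forces $p\mid b$. Hence $\cS_1(b)=0$ unless $r_1\mid b$. If
$p\nmid a$, it forces $p\nmid b$ and $t=2b/(3a\kappa_1)+v$ with
$p^{\lfloor m/2\rfloor}\mid v$. Then
\[f(t)\equiv-\frac{4\kappa_2b^3}{27\kappa_1a^2}+\kappa_1\kappa_2bv^2\pmod{p^m}.\]
The sum over $v$ is $p^{m/2}$ for even $m$, and $p^{(m-1)/2}$ times a quadratic
Gauss sum modulo $p$ for odd $m$. With $P_1:=27\kappa_1a^2q_1$, we obtain
\[\cS_0(b)=\omega\sqrt{q_0}\Big(\frac b{q_0}\Big)
e\Big(-\frac{4\kappa_2b^3\overline{P_1}}{q_0}\Big),\]
where $|\omega|=1$ and $\omega$ does not depend on $b$. The reciprocity relation
$\overline{P_1}/q_0+\overline{q_0}/P_1\equiv1/(P_1q_0)\pmod1$ gives
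\[\gamma(b)=\omega\sqrt{q_0}\Big(\frac b{q_0}\Big)\cdot
\cS_1(b)\,e\Big(\frac{4\kappa_2b^3\overline{q_0}}{P_1}\Big).\]
The product of the last two factors has period $P_1/r_1^2$. Indeed, this number
is a multiple of $q_1$, and on the support of $\cS_1$ we can write
$b^3/P_1=(b/r_1)^3/(P_1/r_1^3)$ with integers $b/r_1$ and $P_1/r_1^3$. The
Jacobi symbol has period $r_0$, which divides $q_0/r_0^2$. Thus $\gamma$ has
period $P$.

Let $L_0:=L/\gcd(a,L)$. This is coprime to $P/L_0$, and the last formula shows
that $\gamma(b)=(\frac b{L_0})\gamma_1(b)$, where $\gamma_1$ has period $P/L_0$
and $|\gamma_1|\le\sqrt{q_0}\,|\cS_1|$. By orthogonality, the mean square of
$\cS_1$ is at most the number of pairs of units with
$t^2\equiv t'^2\pmod{q_1}$. So the mean square of $\gamma_1$ is $O(q^{1+\ep})$.
The character $(\frac\cdot{L_0})$ is primitive, whence
$|\hat\gamma(k)|\le L_0^{-1/2}|\hat\gamma_1(k')|$ with
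$k'L_0\equiv k\pmod{P/L_0}$. By Parseval's identity, any $P/L_0$ consecutive
values of $k$ contribute $O(q^{1+\ep}/L_0)$. The range $|k|\le K$ is covered by
$O(1+KL_0/P)$ such blocks.
\end{proof}

\section{Summations}\label{sec:summations}

\subsection{Summation over $\tau_2$}

Replacing the sum over $\tau_2$ in $N_C(R)$ by an integral gives
\[N_C^0(R):=d_0\sum_{\tau_1\in\ZZ}\varrho(\tau_1)g_R(\tau_1/d_1).\]
The resulting error is measured by
\[\Xi:=\Big(\frac{\kappa_1q}{r^2}+\frac{d_2}{d_1}\Big)
\Big(\frac1q+\frac1{Ld_1}\Big).\]

\begin{lemma}\label{lem:tau2}
Let $B\ge2$, $n\le B$ and $R=B/n$. Then
\[N_C(R)-N_C^0(R)\ll B^\ep R^{5/6}\big((d_0d_1)^{1/2}+d_1\Xi^{1/4}\big).\]
\end{lemma}

\begin{proof}
Put $Y:=d_1R^{2/3}$. There are $O(Y)$ relevant values of $\tau_1$. For each,
$\tau_2$ runs through $O(q^\ep)$ residue classes in $O(1)$ intervals. Hence the
difference is $O(B^\ep Y)$. We will show that
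\begin{equation}\label{eq:goal}
N_C(R)-N_C^0(R)\ll B^\ep Y\big(A^{-1}+AR^{1/6}\Xi^{1/2}\big)
\qquad\text{for }1\le A\le\frac Y{d_0R}.
\end{equation}
Take $A:=\min\{Y/(d_0R),R^{-1/12}\Xi^{-1/4}\}$, and use \eqref{eq:goal} if
$A\ge1$ and the trivial bound otherwise. In both cases the difference is
\[\ll B^\ep\big(\min\{Y,d_0R\}+YR^{1/12}\Xi^{1/4}\big).\]
This implies the lemma, as $\min\{Y,d_0R\}\le(d_0d_1)^{1/2}R^{5/6}$ and
$YR^{1/12}=d_1R^{3/4}$.

\emph{Smoothing.} Let $\eta:=1/(Ad_0R)$, so that $1/Y\le\eta\le1$. Let $\cQ$ be
the rectangle $|x|\le\eta R$, $|y|\le\eta R^{2/3}$, and put
\[\cR^+:=\cR(R)+\cQ,\qquad\cR^-:=\{v\in\RR^2\mid v+\cQ\subset\cR(R)\}.\]
Rescale a fixed smooth non-negative bump function so that it is supported in
$\cQ$ and has integral $1$. Its convolutions $\phi^\pm$ with $\one_{\cR^\pm}$
satisfy $\phi^-\le\one_{\cR(R)}\le\phi^+$. For $\phi=\phi^\pm$ and all
$j,J\ge0$, we have
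\begin{equation}\label{eq:decay}
\partial_\beta^j\hat\phi(\alpha,\beta)\ll_{j,J}R^{5/3+2j/3}
\Big(1+\frac{|\alpha|}{Ad_0}+\frac{|\beta|}{Ad_0R^{1/3}}\Big)^{-J}.
\end{equation}
By Poisson summation, the sum of $\phi(\tau_2/d_2,\tau_1/d_1)$ over the
solutions of \eqref{eq:torsor} is $\sum_{a\in\ZZ}W(a)$, where
\[W(a):=\frac{d_0d_1}q\sum_{b\in\ZZ}\cS(a,b)\hat\phi(ad_0,bd_1/q).\]
Here $W(0)=d_0\sum_{\tau_1}\varrho(\tau_1)\int\phi(x,\tau_1/d_1)\dd x$. The
boundary of $\cR(R)$ lies on an algebraic curve of bounded degree, inside the
rectangle of Lemma~\ref{lem:real}. So the support of $\phi^+-\phi^-$ is covered
by $O(1/\eta)$ translates of $\cQ$. As $\eta Y\ge1$, we get
\[W(0)-N_C^0(R)\ll\eta^{-1}\cdot d_0q^\ep\cdot\eta R\cdot\eta Y=q^\ep Y/A.\]
By \eqref{eq:decay}, the terms with $|a|>AB^\ep$ are negligible, by which we
mean smaller than any fixed power of $B$.

\emph{The second Poisson summation.} Let $0<|a|\le AB^\ep$, and put
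\[\alpha:=ad_0,\qquad\Pi:=\frac{Pd_1}q,\qquad
\Psi(\beta):=\hat\phi(\alpha,\beta)\,e\Big(-\frac{4\beta^3}{27\alpha^2}\Big).\]
For $\beta=bd_1/q$ we have $\beta^3/\alpha^2=\kappa_2b^3/(\kappa_1a^2q)$. In the
notation of Lemma~\ref{lem:cubic}, it follows that
\begin{equation}\label{eq:second}
W(a)=\frac{d_0d_1}q\sum_{b\in\ZZ}\gamma(b)\Psi(bd_1/q)
=d_0\sum_{k\in\ZZ}\hat\gamma(k)\hat\Psi(-k/\Pi).
\end{equation}
By \eqref{eq:decay} and $|\alpha|\ge1$,
\[\Psi^{(j)}(\beta)\ll_{j,J}R^{5/3}\Big(R^{2/3}+\frac{\beta^2}{\alpha^2}\Big)^j
\Big(1+\frac{|\beta|}{Ad_0R^{1/3}}\Big)^{-J}.\]
Repeated integration by parts shows that the terms of \eqref{eq:second} with
$|k|>K:=B^{3\ep}\Pi R^{2/3}(A/a)^2$ are negligible. Since $Y\ge d_1$,
Lemma~\ref{lem:cubic} gives
\begin{equation}\label{eq:arith}
\sum_{|k|\le K}|\hat\gamma(k)|^2\ll
B^\ep qY\gcd(a,L)\frac{A^2}{a^2}\Big(\frac1q+\frac1{Ld_1}\Big).
\end{equation}

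\emph{The real factor.} The sets $\cR^\pm$ are semialgebraic of bounded
complexity, so their horizontal and vertical sections consist of $O(1)$
intervals. Hence $\Phi(y):=\int\phi(x,y)e(-\alpha x)\dd x$ satisfies
\[\Phi(y)\ll\frac1{|\alpha|},\qquad
\int|\Phi(y+\delta)-\Phi(y)|\dd y\ll\delta R\quad(\delta>0),\]
and it is supported in $|y|\ll R^{2/3}$. Let $\beta_0>0$, and apply Plancherel's
theorem to $\Phi$ and to $\Phi(\cdot+\delta)-\Phi$ with $\delta=1/(4\beta_0)$.
We obtain
\[\int_\RR|\Psi|^2\ll\frac{R^{2/3}}{\alpha^2},\qquad
\int_{\beta_0\le|\beta|\le2\beta_0}|\Psi|^2\ll\frac R{|\alpha|\beta_0}.\]
By Parseval's identity,
\[\sum_{k\in\ZZ}|\hat\Psi(k/\Pi)|^2
=\Pi\int_0^\Pi\Big|\sum_{j\in\ZZ}\Psi(\beta+j\Pi)\Big|^2\dd\beta.\]
Split $\Psi$ into its parts on $|\beta|\le\Pi$ and on the dyadic ranges
$\beta_0<|\beta|\le2\beta_0$ with $\beta_0\ge\Pi$. By \eqref{eq:decay}, all but
$O(\log B)$ of these parts are negligible. For a dyadic part, the sum over $j$
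has $O(\beta_0/\Pi)$ non-zero terms. Cauchy's inequality therefore yields
\begin{equation}\label{eq:arch}
\sum_k|\hat\Psi(k/\Pi)|^2\ll
B^\ep\Big(\frac{\Pi R^{2/3}}{\alpha^2}+\frac R{|\alpha|}\Big)
\ll\frac{B^\ep YR^{1/3}}{d_0^2q}\Big(\frac{\kappa_1q}{r^2}+\frac{d_2}{d_1}\Big).
\end{equation}

Applying Cauchy's inequality to \eqref{eq:second}, and inserting
\eqref{eq:arith} and \eqref{eq:arch}, we find
\[W(a)\ll B^\ep AYR^{1/6}\Xi^{1/2}\,\frac{\gcd(a,L)^{1/2}}{|a|}.\]
The last factor sums to $O(B^\ep)$ over $0<|a|\le AB^\ep$. This proves
\eqref{eq:goal}.
\end{proof}

\subsection{Summation over $\tau_1$}

Define $\Delta_C$ by
\[N_C^0(R)=d_0d_1\frac{\varphi(q)}qV(R)+d_0\Delta_C(R).\]
It vanishes for $R<1$. Lemmas~\ref{lem:real} and~\ref{lem:squares} and partial
summation give
\begin{equation}\label{eq:Delta}
\Delta_C(R)\ll q^\ep(q^*R)^{1/2}.
\end{equation}
The terms $d_0\Delta_C$ will produce the main term $c_0B$. To see this, we sum
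over a variable $\xi$ that corresponds to $\xi_1$ on the torsor.

\begin{lemma}\label{lem:tau1}
There is a number $c_0(C)\ll q^\ep\sqrt{q^*}$ such that, for all $Z>0$,
\[\sum_{\xi\ge1}\xi\Delta_C(Z/\xi^2)
=c_0(C)Z+O\big(q^\ep(d_1q^*)^{1/3}Z^{5/6}\big).\]
\end{lemma}

\begin{proof}
Let $c_0(C):=\frac12\int_1^\infty\Delta_C(R)R^{-2}\dd R$, so that
$c_0(C)Z=\int_0^\infty\xi\Delta_C(Z/\xi^2)\dd\xi$. Put
$K:=d_1/\sqrt{q^*}\ge1$. By \eqref{eq:Delta}, the range $\xi\le K$ contributes
\[\ll q^\ep(q^*Z)^{1/2}\min\{K,Z^{1/2}\}\le q^\ep\sqrt{q^*}\,K^{1/3}Z^{5/6}\]
to both the sum and the integral.

By its definition and Lemma~\ref{lem:real}, $\Delta_C(Z/\xi^2)$ is the
difference of two non-negative, non-increasing functions of $\xi$, both of size
$O(q^\ep d_1Z^{5/6}\xi^{-5/3})$. Hence $\xi\Delta_C(Z/\xi^2)$ has total
variation $O(q^\ep d_1K^{-2/3}Z^{5/6})$ on $[K,\infty)$. This bounds the
difference between the sum and the integral over that range. Finally,
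$\sqrt{q^*}K^{1/3}=d_1K^{-2/3}=(d_1q^*)^{1/3}$.
\end{proof}

\subsection{Summation over the cells}

Call a cell \emph{reduced} if none of its local cells is $\cB_2$ with sign $+$.
For a local cell, let $\Xi^*$ be defined like $\Xi$, with both sums replaced by
maxima. Extend $\Xi^*$ multiplicatively, so that $\Xi\le4\Xi^*$. Put
\[w_1:=\frac{(d_0d_1)^{1/2}}{n^{5/6}},\qquad
w_2:=\frac{d_1(\Xi^*)^{1/4}}{n^{5/6}},\qquad
w_3:=\frac{d_0(d_1q^*)^{1/3}}{n^{5/6}}\one_{C\text{ reduced}}.\]

\begin{lemma}\label{lem:weights}
The functions $w_1,w_2,w_3$ are admissible.
\end{lemma}

\begin{proof}
Consider a local cell with $n=p^\nu>1$.

For a box, $q=1$, $d_1\le n^{1/3}$, $d_0=d_2\le n^{1/2}$ and
$\Xi^*\le(d_2/d_1)^2$. Thus $w_2\le w_1\le n^{-5/12}$. This is at most $1/p$ for
$\nu\ge3$, and $w_1\le p^{-7/6}$ for $\nu=2$. Next, $w_3\le n^{-2/9}$, which is
at most $1/p$ for $\nu\ge5$. For $\nu=2,3,4$, the largest values of $w_3$ are
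$p^{-5/3}$, $p^{-7/6}$, $p^{-1}$.

For a tube, $3k\le6k-m\le\nu\le6k$. We have $d_0d_1\le n$, so
$w_1\le n^{-1/3}\le1/p$. Also
\[w_3\le p^{-4k/3-m/6+1/3}\le p^{-k}\le n^{-1/6}.\]
Since $\Xi^*\le\max\{p^m,p^k\}\max\{p^{-m},p^{-2k}\}\le p^k$, we get
$w_2\le p^{9k/4-5\nu/6}\le n^{-1/12}$. If $\nu\ge3k+1$, the middle term is at
most $p^{-13/12}$. There remains the case $\nu=m=3k$ with $p\ge5$, in which
$r=p$. If $k=1$, then $L=p$, $\Xi^*=p^{-2}$ and $w_2=p^{-1}$. If $k\ge2$, then
$\Xi^*=p^{k-2}$ and $w_2=p^{-k/4-1/2}\le p^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:cells}, \ref{lem:admissible}, \ref{lem:tau2}
and~\ref{lem:weights},
\[\NU(B)=M(B)+\sum_{C,\ n\le B}\sgn(C)d_0\Delta_C(B/n)+O(B^{5/6+\ep}).\]
Every cell arises uniquely from a reduced cell $C$ by inserting $\cB_2$, with
sign $+$, at the primes of a squarefree number $\xi$ coprime to $n$. This
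multiplies $d_0$ by $\xi$, and $n$ and $\kappa_1$ by $\xi^2$. It changes neither
the sign nor $d_1$, $q$, $\varrho$, $\Delta_C$.

The indicator function of these $\xi$ is $\sum_{d\mid\xi}\vartheta_n(d)$, where
\[\sum_d\vartheta_n(d)d^{-s}=\prod_{p\mid n}(1-p^{-s})\prod_{p\nmid n}(1-p^{-2s}).\]
In particular, $\sum_d|\vartheta_n(d)|d^{-2/3}\ll n^\ep$. Apply
Lemma~\ref{lem:tau1} with $Z=B/(nd^2)$, multiply by $d\vartheta_n(d)$, and sum
over $d$. The cells arising from $C$ then contribute
\[B\cdot\frac{\sgn(C)d_0c_0(C)}n\sum_d\frac{\vartheta_n(d)}d
+O(n^\ep w_3(C)B^{5/6}).\]
These errors add up to $O(B^{5/6+\ep})$ over $n\le B$. As $\sqrt{q^*}\le d_1$,
the coefficient of $B$ is $O(w_3(C)n^{-1/6+\ep})$. Its sum over all reduced
cells therefore converges to a number $c_0$, and the cells with $n>B$ contribute
$O(B^{-1/6+\ep})$ to that sum.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

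By Proposition~\ref{prop:main}, $E(B)=E_0(B)+O(B^{5/6+\ep})$, where
$E_0(B):=M(B)-BP_0(\log B)$. All exponents to be considered exceed $5/6$, so it
suffices to treat $E_0$. For $\sigma>1$,
\begin{equation}\label{eq:mellin}
\int_1^\infty E_0(B)B^{-s-1}\dd B=\cF(s)-\cF_1(s),
\end{equation}
where $\cF_1$ is the principal part of $\cF$ at $s=1$.

\subsection{Estimates for the zeta factors}

For $\sigma\ge\Theta+\ep$ and $|t|\ge1$, one has $\zeta(s)^{\pm1}\ll|t|^\ep$, by
the proof of \cite[Theorem 14.2]{Tit}. Hence
\begin{equation}\label{eq:Z2}
Z_2G\ \text{ is holomorphic and }O((1+|t|)^\ep)\text{ for }
\sigma\ge(8+\Theta)/10+\ep.
\end{equation}
Let $\mu_k(\sigma)$ be the least exponent such that
\[\Big(\frac1T\int_T^{2T}|\zeta(\sigma+it)|^k\dd t\Big)^{1/k}\ll T^{\mu_k(\sigma)+\ep}.\]
This function of $\sigma$ is convex and non-increasing \cite[\S7.8]{Tit}, and
$\mu_k(\sigma)=\frac12-\sigma+\mu_k(1-\sigma)$. By \cite[Theorem 8.4]{Iv85},
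\[\mu_5(\tfrac{11}{20})=\mu_{20/3}(\tfrac35)=\mu_8(\tfrac58)=\mu_{14}(\tfrac34)=0.\]
Heath-Brown's bound $\mu_{12}(\frac12)\le\frac1{12}$ \cite{HB78} and the bound
$\zeta(\frac12+it)\ll|t|^{1/6+\ep}$ give $\mu_{14}(\frac12)\le\frac2{21}$.

\begin{lemma}\label{lem:moments}
For $T\ge1$, uniformly in $\sigma$ and with some $\delta=\delta(\ep)>0$,
\begin{align*}
\int_T^{2T}|Z_1(\sigma+it)|\dd t&\ll T^{19/10+\ep}&&(\sigma\ge17/20),\\
\int_T^{2T}|Z_1(\sigma+it)|^2\dd t&\ll T^{2-\delta}&&(\sigma\ge91/102+\ep).
\end{align*}
\end{lemma}

\begin{proof}
For $\sigma=17/20$, the arguments of the seven factors have real parts
$\frac7{10},\frac{11}{20},\frac{11}{20},\frac25,\frac25,\frac14,\frac1{10}$. Use
H\"older's inequality with the exponents $8,5,5,\frac{20}3,\frac{20}3,8,20$, and
the convexity bound for the last factor. The corresponding values of $\mu_k$ are
at most $0,0,0,\frac1{10},\frac1{10},\frac14,\frac9{20}$, with sum $\frac9{10}$.

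For the second bound, let $\sigma=1-v$ with $\frac1{10}\le v\le\frac18$, and use
the exponent $14$ for each factor. By convexity,
$\mu_{14}(\frac12+d)\le\frac2{21}(1-4d)$ for $0\le d\le\frac14$. The factor with
$\lambda_i=2$ contributes $0$. For the other six, the distances $d$ from the
critical line are at most $\frac14$ and have sum $1-3v$. The functional equation
for $\lambda_i=5,6$ adds $11v-1$. The total is at most
$11v-1+\frac2{21}(2+12v)$, which is less than $\frac12$ for $v<\frac{11}{102}$.

In both cases, larger values of $\sigma$ follow by convexity.
\end{proof}

\subsection{The Euclidean height}

\begin{proof}[Proof of Theorem~\ref{thm:euc}]
We may assume $\Theta<1$ for the upper bound. By Lemmas~\ref{lem:real}
and~\ref{lem:moments} and \eqref{eq:Z2}, we have
$\int_T^{2T}|\cF(\sigma+it)|\dd t\ll T^{-1/10+\ep}$ for
$(8+\Theta)/10+\ep\le\sigma\le2$. The function $M$ is continuous, so Mellin
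inversion applies to \eqref{eq:M}. Move the line of integration to
$\sigma=(8+\Theta)/10+\ep$, averaging over the height of the horizontal
segments. Only the pole at $s=1$ is crossed, and the new integral converges
absolutely. This gives the upper bound.

Next we show that $\cF$ has a non-real pole on the line $\sigma=17/20$. By
Selberg's theorem \cite[\S10.9]{Tit}, $\zeta(10s-8)$ has $\gg T\log T$ distinct
zeros on this line with $0<t\le T$. The other factors of $\cF$ have only $O(T)$
zeros there:
\begin{itemize}
\item for the zeta factors in the numerator, this is the theorem of Bohr and
Landau \cite[\S9.15]{Tit}, as none of their arguments has real part $1/2$;
\item for $G$, it follows from Jensen's formula, since $G$ is bounded in
$\sigma\ge11/13+\ep$ and tends to $1$ as $\sigma\to\infty$;
\item $I$ has only finitely many zeros on the line, by Lemma~\ref{lem:real}.
\end{itemize}
So there is a pole $17/20+it_0$ with $t_0>0$.

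Suppose that $\pm E_0(B)\le cB^{17/20}$ for $B\ge B_0$, for one choice of sign,
and consider
\[f(s):=\int_{B_0}^\infty\big(cB^{17/20}\mp E_0(B)\big)B^{-s-1}\dd B.\]
By \eqref{eq:mellin}, $f$ continues meromorphically to $\sigma>11/13$, and its
only real pole there is $17/20$. By Landau's theorem, the integral converges for
$\sigma>17/20$. Hence $|f(\sigma+it_0)|\le f(\sigma)=c/(\sigma-17/20)+O(1)$ as
$\sigma$ decreases to $17/20$. For small $c>0$, this contradicts the pole.
\end{proof}

\subsection{The usual height}

Put $\sigma_-:=0.86$, $\sigma_0:=33/38$ and $\sigma_+:=0.87$, so that
$\sigma_-<\sigma_0<\sigma_+$. Write the functional equation as
$\zeta(s)=\chi(s)\zeta(1-s)$. Then $F=\cX D$, where
\begin{align*}
\cX(s)&:=\chi(4s-3)^2\chi(5s-4)\chi(6s-5),\\
D(s)&:=\zeta(4-4s)^2\zeta(5-5s)\zeta(6-6s)\zeta(2s-1)\zeta(3s-2)^2Z_2(s)G(s).
\end{align*}
In the strip $\sigma_-\le\sigma\le\sigma_+$, every zeta factor of $D$ has an
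argument of real part at least $0.52$. With $\Lambda:=4^85^56^6$, Stirling's
formula gives, for $t\ge1$,
\begin{equation}\label{eq:stirling}
\cX(s)=-\frac{\Lambda^{1-s}}{\sqrt{480}}\Big(\frac t{2\pi}\Big)^{17-19s}
e^{19it}\big(1+O(1/t)\big).
\end{equation}
In particular, $|\cX(s)/s|^2\asymp|t|^{-1-38(\sigma-\sigma_0)}$ for large $|t|$.

\begin{proof}[Proof of Theorem~\ref{thm:max}(i)]
By Lemma~\ref{lem:moments} and \eqref{eq:Z2}, the function $\cF-\cF_1$ is
holomorphic for $\sigma\ge\theta+\ep$, with uniformly bounded $L^2$-norms on
vertical lines. The Paley--Wiener theorem and \eqref{eq:mellin} give
$\int_1^\infty E_0(B)^2B^{-2\theta-2\ep-1}\dd B<\infty$. This is the upper bound.

For the lower bound, we claim that
\begin{equation}\label{eq:lower}
\int_T^{2T}|D(\sigma+it)|^2\dd t\gg T
\end{equation}
for large $T$, uniformly in the strip. For $\sigma'\ge0.52$, we have
$\int_T^{2T}\log|\zeta(\sigma'+it)|\dd t=O(T)$. The upper bound here comes from
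the mean square of $\zeta$ and concavity, and the lower bound from Littlewood's
lemma \cite[\S9.9]{Tit}. That lemma also gives
$\int_T^{2T}\log|G(\sigma+it)|\dd t\ge-O(T)$. So the mean of $\log|D|$ is
bounded below, and \eqref{eq:lower} follows from Jensen's inequality.

Suppose that $\|E_0\|_X=o(X^{\sigma_0})$. Then \eqref{eq:mellin} holds for
$\sigma>\sigma_0$. As $\sigma$ decreases to $\sigma_0$, Plancherel's theorem
gives
\[\int_\RR|(\cF-\cF_1)(\sigma+it)|^2\dd t
=2\pi\int_1^\infty\frac{E_0(B)^2}{B^{2\sigma+1}}\dd B
=o\Big(\frac1{\sigma-\sigma_0}\Big).\]
The $L^2$-norm of $\cF_1$ on these lines is bounded, and $I(s)\to V(1)>0$. So
\eqref{eq:stirling} and \eqref{eq:lower}, summed over dyadic ranges, show that
the left-hand side is $\gg1/(\sigma-\sigma_0)$. This is a contradiction.
\end{proof}

From now on we assume the Riemann hypothesis. Then $D$ is holomorphic and
$O((1+|t|)^\ep)$ in the strip. For any function $\Gamma$ with these two
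properties, put
\[\cJ_\Gamma(B):=\frac1{2\pi i}\int_{(\sigma_+)}\cX(s)\Gamma(s)B^s\frac{\dd s}s,\]
where the integral converges in the $L^2$ sense. For $\sigma\ge\sigma_+$, the
Lindel\"of bound gives $\cF(s)\ll|t|^{-1/2-\delta}$ with some $\delta>0$. Hence
$\cF-\cF_1$ is the Mellin transform of $E_0$ on the line $\sigma=\sigma_+$ as
well. The inverse transform of $\cF_1$ on that line vanishes for $B>1$, so
\begin{equation}\label{eq:inverse}
E_0(B)=\cJ_{DI}(B)\qquad\text{for almost all }B>1.
\end{equation}

\begin{lemma}\label{lem:transfer}
Suppose that
$\limsup_{T\to\infty}T^{-1}\int_{T\le|t|\le2T}|\Gamma(\sigma_\pm+it)|^2\dd t\le\delta$
for both signs. Then, with an absolute implied constant,
\[\limsup_{X\to\infty}X^{-1-2\sigma_0}\int_X^{2X}|\cJ_\Gamma(B)|^2\dd B\ll\delta.\]
For $\Gamma=1$ and $B\to\infty$, we have
\[\cJ_1(B)=\frac{\Lambda^{5/38}}{\pi\sqrt{9120}}B^{\sigma_0}
\Big(\cos\big(38\pi(B/\Lambda)^{1/19}+\tfrac\pi4\big)+o(1)\Big).\]
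\end{lemma}

\begin{proof}
Let $T:=X^{1/19}$, and move the part $|t|\le T$ of the contour to
$\sigma=\sigma_-$. For $X\le B\le2X$, the integrand on the horizontal segments
is $O(X^\sigma T^{16-19\sigma+\ep})=O(X^{16/19+\ep})$, and $16/19<\sigma_0$. By
Plancherel's theorem and \eqref{eq:stirling}, the vertical parts have mean
square
\[\ll(\delta+o(1))\Big(X^{2\sigma_-}T^{38(\sigma_0-\sigma_-)}
+X^{2\sigma_+}T^{-38(\sigma_+-\sigma_0)}\Big)
\ll(\delta+o(1))X^{2\sigma_0}\]
over $[X,2X]$.

For $\Gamma=1$, put $t_0:=2\pi(B/\Lambda)^{1/19}$, and use the same contour with
$T=t_0/2$. Insert \eqref{eq:stirling}. Its error term, the horizontal segments
and the range $|t|\le1$ contribute $O(B^{\sigma_-})$. For $t>0$, the phase of the
main term is
\[\psi(t)=t\log(B/\Lambda)-19t\log(t/2\pi)+19t.\]
Its only stationary point is $t_0$, with $\psi(t_0)=19t_0$ and
$\psi''(t_0)=-19/t_0$. By the first derivative test, the ranges outside
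$[t_0/2,2t_0]$ contribute $O(B^{\sigma_-})$. By stationary phase, that interval
contributes
\[(1+o(1))\frac\Lambda{2\pi\sqrt{480\cdot19}}
\Big(\frac{t_0}{2\pi}\Big)^{33/2}e^{i(19t_0+\pi/4)}.\]
The half-line $t<0$ gives the complex conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(ii)]
Fix $\sigma'>1/2$ and an integer $k\ge1$. For $T\le t\le2T$, Perron's formula
and the bound $\zeta^{\pm1}\ll t^\ep$ show that $\zeta(\sigma'+it)^{\pm1}$
differs by $o(1)$ from the partial sum of its Dirichlet series up to $T^{1/k}$.
Let $\Sigma(t)$ be the part of that sum with $N<n\le T^{1/k}$. The mean value
theorem for Dirichlet polynomials, applied to $\Sigma^k$, gives
\[\frac1T\int_T^{2T}|\Sigma(t)|^{2k}\dd t\ll
\sum_{n>N}\frac{d_k(n)^2}{n^{2\sigma'}},\]
where $d_k$ is the $k$-fold divisor function. The right-hand side tends to $0$
as $N\to\infty$.

Replace each zeta factor of $D$, each reciprocal of one, and $G$ by the partial
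sum of length $N$. The product is a finite sum
$D_N(s)=\sum_\nu b_N(\nu)\nu^{-s}$ over positive rationals $\nu$, with real
coefficients. By H\"older's inequality, for each $\sigma$ in the strip,
\begin{equation}\label{eq:approx}
\lim_{N\to\infty}\limsup_{T\to\infty}
\frac1T\int_T^{2T}|(D-D_N)(\sigma+it)|^2\dd t=0.
\end{equation}
In particular, the vectors $(b_N(\nu)\nu^{-\sigma_0})_\nu$ form a Cauchy
sequence in $\ell^2$. Call the limit $(b(\nu)\nu^{-\sigma_0})_\nu$.

Put $c_2:=V(1)\Lambda^{5/38}/(\pi\sqrt{9120})$ and
\[f_N(B):=c_2\sum_\nu\frac{b_N(\nu)}{\nu^{\sigma_0}}
\cos\Big(38\pi\Big(\frac B{\Lambda\nu}\Big)^{1/19}+\frac\pi4\Big).\]
We have $\cJ_{D_N}(B)=\sum_\nu b_N(\nu)\cJ_1(B/\nu)$. Apply
Lemma~\ref{lem:transfer} to $\Gamma=DI-V(1)D_N$, and use
Lemma~\ref{lem:real}, \eqref{eq:inverse} and \eqref{eq:approx}. After summing
over dyadic intervals, we obtain
\[\lim_{N\to\infty}\limsup_{X\to\infty}
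\frac1X\int_1^X\big|B^{-33/38}E(B)-f_N(B)\big|^2\dd B=0.\]
Each $f_N$ is a trigonometric polynomial in $B^{1/19}$ with distinct positive
frequencies. By the Kronecker--Weyl theorem it has a limiting distribution, with
mean zero and variance $\frac12c_2^2\sum_\nu b_N(\nu)^2\nu^{-2\sigma_0}$.
Approximation in mean square carries the limiting distribution and its first two
moments over to $B^{-33/38}E(B)$. The variance is
\[c_3:=\frac{c_2^2}2\sum_\nu\frac{b(\nu)^2}{\nu^{33/19}}<\infty.\]
Partial integration gives $\|E\|_X^2\sim\frac{19}{52}c_3X^{33/19}$, and $c_3>0$
by part (i).
\end{proof}

\end{document}
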